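\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Escape Routes, Disjoint Rays, and Alternating Paths\\ for Disjoint Line Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ disjoint line segments in the plane, one may look for a large subset that can be extended to disjoint rays, that admits \textbf{escape routes} (a ray may now end on an earlier ray), or that can be joined into a simple \textbf{alternating path}. For each of the three properties, the size that can be guaranteed was known to be $\Omega(n^{1/3})$ and $O(\sqrt n)$.

We show that the answer for escape routes is $\Theta(\sqrt n)$. This solves a problem of Akitaya et al.\ and strengthens their theorem on circumscribing polygons. For alternating paths, we prove a lower bound of $\Omega(\sqrt{n/\log n})$, which determines the exponent in a problem of Pach and Pinchasi from 2005. For disjoint rays, studied by Pach and Rivera-Campo in 1998, the exponent turns out not to be $1/2$: we construct $n$ segments of which only $O(n^{0.478})$ can be extended to disjoint rays.
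\end{abstract}

\section{Introduction}
\label{sec:intro}

Points in general position can always be connected into a simple polygon, but disjoint line segments can obstruct each other. Let $S$ be a set of $n$ pairwise disjoint segments in the plane. Throughout the paper $S$ is in \textbf{general position}, that is, no three endpoints are collinear. A \textbf{circumscribing polygon} of $S$ is a simple polygon on the $2n$ endpoints that has each segment as an edge or an internal diagonal. Some sets have no such polygon~\cite{Grunbaum94,UrabeW92}, and it is NP-complete to recognize those that do~\cite{Akitaya22}. This leads to an extremal question: how many of the segments can always be kept, if the others may be discarded?

Work on this question has centered on three properties of a subset $S'\subseteq S$. In each of them, the discarded segments are not obstacles.
\begin{itemize}
\item $S'$ is \textbf{extensible to rays} if its segments are contained in pairwise disjoint rays, one for each segment.
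\item $S'$ \textbf{admits escape routes} if its segments can be prolonged one at a time, each beyond one of its endpoints, so that every extension runs to infinity or ends on an earlier extension, and no extension hits a segment of $S'$ (see Definition~\ref{def:escape}).
\item $S'$ \textbf{admits an alternating path} if there is a simple polygonal path whose first, third, fifth, \ldots, last edges are exactly the segments of $S'$.
\end{itemize}
Let $g(n)$, $h(n)$, and $p(n)$, respectively, be the largest integers such that every set of $n$ disjoint segments has a subset of at least that size with the given property. Define $f(n)$ in the same way for circumscribing polygons.

Pach and Rivera-Campo~\cite{PachR98} proved $g(n)=\Omega(n^{1/3})$ and deduced the same bound for $f(n)$. Pach and Pinchasi~\cite{PachP05} showed that $p(n)=\Omega(n^{1/3})$ and $p(n)=O(\sqrt n)$. Akitaya, Korman, Korten, Rudoy, Souvaine, and T\'oth~\cite{Akitaya22} obtained $f(n)=\Omega(\sqrt n)$ by a direct construction of a polygon. They also introduced escape routes, proved that escape routes guarantee a circumscribing polygon, and showed that $g(n)\le h(n)=O(\sqrt n)$. The last two problems in their paper ask for the growth rates of $g$ and $h$. Thus all three functions $g$, $h$, and $p$ were known to lie between $n^{1/3}$ and $n^{1/2}$, up to constant factors.

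\smallskip\noindent\textbf{Our Results:}
\begin{itemize}
\item Every set of $n$ disjoint segments has $\Omega(\sqrt n)$ segments that admit escape routes, hence $h(n)=\Theta(\sqrt n)$ (Theorem~\ref{thm:escape} in Section~\ref{sec:escape}). Since escape routes yield a circumscribing polygon, this also gives a new proof of $f(n)=\Omega(\sqrt n)$.
\item The same bound fails for disjoint rays: $g(n)\le 6n^{\log_{10}3}=O(n^{0.478})$ (Theorem~\ref{thm:rays} in Section~\ref{sec:rays}). In particular, $g$ and $h$ differ by a polynomial factor.
\item Every set of $n$ disjoint segments has $\Omega(\sqrt{n/\log n})$ segments that admit an alternating path, hence $p(n)=n^{1/2-o(1)}$ (Theorem~\ref{thm:path} in Section~\ref{sec:path}).
\end{itemize}
We do not improve the bound on $f(n)$ itself, and we do not determine the exponent of $g(n)$. These questions are discussed in Section~\ref{sec:con}.

\smallskip\noindent\textbf{Further Related Previous Work.}
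If an alternating path must also avoid the unused segments, the guaranteed length drops to $\Theta(\log n)$~\cite{HoffmannT03}. Jiang, Jiang, and Jiang~\cite{Jiang21b} studied both versions of the path problem for segments with endpoints in convex position. They also found axis-parallel segments without a circumscribing polygon~\cite{Jiang21a}. Pach and Tardos~\cite{PachT00} considered the related problem of separating many segments by successive straight cuts.

Several of our tools are borrowed. Letting a few early extensions stop the later ones is a standard idea for binary space partitions~\cite{PatersonY90}; we combine it with a separator theorem for string graphs~\cite{FoxP08,Lee17}. Substituting flat copies of a configuration into itself goes back to Larman, Matou\v{s}ek, Pach, and T\"or\H{o}csik~\cite{Larman94}. The decomposition by vertical halving lines in Section~\ref{sec:path} is the one used in~\cite{Akitaya22}. We use the Erd\H{o}s--Szekeres theorem~\cite{ErdosS35} in the following form: in a sequence of $m$ numbers, the lengths of a longest nondecreasing and a longest nonincreasing subsequence have product at least $m$.

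\section{Large Subsets with Escape Routes}
\label{sec:escape}

\begin{theorem}\label{thm:escape}
There is a constant $c>0$ such that every set of $n$ disjoint segments in general position has a subset of at least $c\sqrt n$ segments that admits escape routes. Consequently, $h(n)=\Theta(\sqrt n)$.
\end{theorem}

The matching upper bound $h(n)\le 2\lceil\sqrt n\rceil-1$ is proved in~\cite[Section~3]{Akitaya22}. We prove the lower bound by induction, along the following lines.
\begin{itemize}
\item If a line meets a constant fraction of the segments, the Erd\H{o}s--Szekeres theorem suffices (Section~\ref{ssec:tracks}).
\item Otherwise, a constant number of well-chosen extensions cut the supporting lines of the other segments so that few pairs of them still meet (Section~\ref{ssec:thin}).
\item A separator then leaves two groups, each of at least $0.3n$ segments, that cannot interfere with each other. Their solutions add up, and $2\sqrt{0.3}>1$ (Section~\ref{ssec:induction}).
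\end{itemize}

\subsection{Escape Sequences and Tracks}
\label{ssec:tracks}

Fix a set $S$ of disjoint segments in general position, and write $\ell(s)$ for the supporting line of $s\in S$.

\begin{definition}\label{def:escape}
Let $W=(a_1b_1,\ldots,a_kb_k)$ be a sequence of distinct oriented segments of $S$. The \textbf{extension} $e_i$ starts at $b_i$, has direction $\overrightarrow{a_ib_i}$, and ends at its first point in $e_1\cup\dots\cup e_{i-1}$. If there is no such point, $e_i$ is a ray. We call $W$ an \textbf{escape sequence} if, for every $i$, the set $e_i\setminus\{b_i\}$ is disjoint from all segments of $W$.
\end{definition}

A subset of $S$ admits escape routes if it can be ordered and oriented into an escape sequence. Note that only the extension $e_i$, and not the entire ray containing it, stops later extensions.

Let $W$ be an escape sequence, and let $E(W)$ be the union of its extensions. Suppose that $s\in S$ is not in $W$ and is disjoint from $E(W)$. The \textbf{track} of $s$ is the connected component of $\ell(s)\setminus E(W)$ that contains $s$. It is an open interval of $\ell(s)$, possibly unbounded. The two components of the track minus $s$ are the \textbf{arms} of $s$. We say that $s$ is \textbf{free} for $W$ if, in addition, its track meets no segment of $W$. A set of segments is free if each of its members is free; the members may well meet each other's tracks. Every set is free for the empty sequence.

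A free segment $s$ can be appended to $W$ with either orientation, and the result is an escape sequence. Indeed, the new extension is the closure of an arm of $s$, and the arm avoids the segments of $W$. The far end of the arm, if any, lies in $E(W)$. By general position it is not a segment endpoint, so it lies on no segment of $W$ either.

\begin{lemma}\label{lem:independent}
Let $A_1$ and $A_2$ be free for $W$, and suppose that no track of a segment of $A_1$ meets a track of a segment of $A_2$. If an escape sequence $W'$ is obtained from $W$ by appending segments of $A_1$, then $A_2$ is free for $W'$.
\end{lemma}
\begin{proof}
All tracks in this proof are taken with respect to $W$. Every appended segment, together with its extension, is contained in the union of its track and $E(W)$. This union is disjoint from the tracks of the segments of $A_2$. So these tracks do not change, and they avoid the appended segments.
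\end{proof}

The next lemma is an observation of Pach and Rivera-Campo~\cite{PachR98}, adapted to our setting.

\begin{lemma}\label{lem:stabbed}
Let $A$ be a set of $m$ segments that is free for $W$. If a line crosses all segments of $A$, then at least $\sqrt m$ of them can be appended to $W$ to form an escape sequence.
\end{lemma}
\begin{proof}
Rotate the plane so that the line is vertical, and list the segments from bottom to top along it. Choose a subsequence of at least $\sqrt m$ segments with monotone slopes. Orient them to the right if the slopes are nondecreasing, and to the left otherwise. The rays that start at the tails of these segments and contain them are pairwise disjoint. Append the segments in any order. A new extension avoids the other new segments because the rays are disjoint. By freeness, it avoids the old segments, and the old extensions avoid the new segments.
\end{proof}

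\subsection{Removing Most Crossings}
\label{ssec:thin}

\begin{lemma}\label{lem:thin}
Let $0<\delta,\eta<1$, and let $A$ be a set of $n\geq 1$ segments that is free for $W$. Suppose that, for every $s\in A$, the line $\ell(s)$ meets fewer than $\eta^2n$ segments of $A$, counting $s$ itself. Then there are an escape sequence $W'$, obtained from $W$ by appending segments of $A$, and a set $A'\subseteq A$ that is free for $W'$, such that
\begin{enumerate}
\item[\rm(i)] $|A'|\ge n-(2+4/\delta^2)\eta n$, and
\item[\rm(ii)] at most $(\delta+\eta^2)n^2$ pairs of segments of $A'$ have intersecting tracks with respect to $W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The hypothesis implies $\eta n>\eta^2n>1$. Say that two distinct segments \textbf{clash} if the supporting line of one of them meets the other. Fewer than $\eta^2n^2$ pairs in $A$ clash, so fewer than $2\eta n$ segments clash with more than $\eta n$ others. Let $A'$ be the set of the remaining segments, and let $W'=W$.

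We now modify $W'$ and $A'$ in rounds, keeping $A'$ free for $W'$. A \textbf{crossing} is a pair of segments of $A'$ that do not clash and whose current tracks intersect. The intersection point lies on neither segment, so it lies on an arm of each. We say that the crossing is \textbf{incident} to these two arms. Let $X$ be the current number of crossings. We stop when $X\le\delta n^2$.

In a round, we \textbf{select} an arm of a segment $t\in A'$. This means that we append $t$ to $W'$, oriented toward that arm, and delete from $A'$ both $t$ and all segments that clash with $t$. A surviving segment is disjoint from $\ell(t)$, and its own line is disjoint from $t$. Its track can only shrink. Hence $A'$ remains free, and no new crossing appears. Each round deletes at most $1+\eta n\le2\eta n$ segments.

We claim that some selection destroys at least $X^2/(4n^2)$ crossings. Consider an arm $\beta$ of a segment $s$, incident to $d_\beta$ crossings. List them in order of decreasing distance of the intersection point from $s$, breaking ties arbitrarily. Let $\alpha_i$ be the other arm incident to the $i$th crossing. The arms $\alpha_i$ are distinct. If we select $\alpha_i$, the new extension passes through the $i$th intersection point. The track of $s$ then loses this point and everything beyond it, so at least $i$ crossings incident to $\beta$ are destroyed.

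Add up, over all possible selections, the number of destroyed incidences between arms and crossings. There are at most $2n$ arms and $\sum_\beta d_\beta=2X$. By the Cauchy--Schwarz inequality, the total is at least
\[
\sum_\beta(1+2+\dots+d_\beta)\ \ge\ \frac12\sum_\beta d_\beta^2\ \ge\ \frac12\cdot\frac{(2X)^2}{2n}\ =\ \frac{X^2}{n}.
\]
There are at most $2n$ possible selections, and a crossing accounts for two incidences. This proves the claim.

We make such a selection in every round. Each round then decreases $X$ by more than $\delta^2n^2/4$. Initially $X\le n^2/2$, so there are at most $2/\delta^2$ rounds, which gives~(i). At the end, two segments with intersecting tracks either clash or form one of at most $\delta n^2$ crossings, which gives~(ii).
\end{proof}

\subsection{The Induction}
\label{ssec:induction}

We use the following separator theorem. It is a special case of Lee's theorem for string graphs~\cite{Lee17}. Fox and Pach~\cite{FoxP08} had proved the corresponding bound in terms of the number of crossing points.

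\begin{theorem}[\cite{FoxP08,Lee17}]\label{thm:sep}
There is a constant $C$ with the following property. If the intersection graph of $N\ge2$ segments in the plane has $M$ edges, then its vertex set can be partitioned into sets $V_1$, $V_2$, and $Z$ such that $|V_1|,|V_2|\le 2N/3$, $|Z|\le C\sqrt M$, and no edge joins $V_1$ to $V_2$.
\end{theorem}

The theorem also applies to finitely many tracks, since they can be shortened to closed segments without changing their intersection graph.

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
Choose $\delta\in(0,1)$ and then $\eta\in(0,1)$ so small that
\[
C\sqrt{2\delta}\le\frac1{60},\qquad \eta^2\le\delta,\qquad \Big(2+\frac4{\delta^2}\Big)\eta\le\frac1{60},
\]
and put $c=\eta/\sqrt2$. We prove the following statement by induction on $n\ge 1$. The theorem is the case in which $W$ is empty and $A=S$.
\begin{quote}
If a set $A$ of $n$ segments is free for an escape sequence $W$, then at least $c\sqrt n$ segments of $A$ can be appended to $W$ to form an escape sequence.
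\end{quote}

\noindent\textbf{Case 1: for some $s\in A$, the line $\ell(s)$ meets at least $\eta^2n$ segments of $A$, counting $s$.}
This includes $n=1$. If $\eta^2n\le2$, then $c\sqrt n\le1$ and it is enough to append $s$. Otherwise $\ell(s)$ crosses at least $\eta^2n-1\ge\eta^2n/2=c^2n$ other segments of $A$, and we apply Lemma~\ref{lem:stabbed} to them.

\smallskip\noindent\textbf{Case 2: there is no such segment.}
Let $W'$ and $A'$ be given by Lemma~\ref{lem:thin}. Then $|A'|\ge59n/60$, and $|A'|\geq 2$ because $n>1/\eta^2$. The intersection graph of the tracks of $A'$ has at most $2\delta n^2$ edges. Theorem~\ref{thm:sep} gives a partition $A'=A_1\cup A_2\cup Z$ with $|Z|\le n/60$ and $|A_1|,|A_2|\le2n/3$, such that the tracks of $A_1$ avoid the tracks of $A_2$. For $i=1,2$, we have
\[
|A_i|\ \ge\ \frac{59}{60}n-\frac1{60}n-\frac23n\ =\ 0.3\,n.
\]
By induction, we can append at least $c\sqrt{0.3n}$ segments of $A_1$ to $W'$. By Lemma~\ref{lem:independent}, the set $A_2$ is free for the resulting sequence. By induction again, we can then append at least $c\sqrt{0.3n}$ segments of $A_2$. In total we have appended at least $c\sqrt{1.2n}>c\sqrt n$ segments.
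\end{proof}

\section{An Upper Bound for Disjoint Rays}
\label{sec:rays}

The proof of Theorem~\ref{thm:escape} relies on extensions that stop each other. We show that this cannot be avoided.

\begin{theorem}\label{thm:rays}
For every $n\geq 1$, there is a set of $n$ disjoint segments in general position in which every subset extensible to rays has at most $6n^{\log_{10}3}$ segments. Hence $g(n)=O(n^{0.478})$.
\end{theorem}

Our segments will be very short, so we describe each of them by a line and a point on it. A \textbf{marked line} is a nonvertical line together with a real number, its \textbf{mark}. Its \textbf{marked point} is the point of the line whose $x$-coordinate is the mark. A \textbf{configuration} is a finite set of marked lines with distinct slopes, in which no line passes through the marked point of another.

Two lines of a configuration form a \textbf{right pair} if they cross to the right of both marked points, and a \textbf{left pair} if they cross to the left of both. For a configuration $P$, let $\rho(P)$ be the largest size of a subset without right pairs, and let $\lambda(P)$ be the largest size of a subset without left pairs.

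If all marks are equal, the Erd\H{o}s--Szekeres theorem gives $\rho(P)\lambda(P)\ge|P|$. With different marks, some pairs are neither left nor right, which seems only to make large subsets easier to find. Nevertheless, the inequality can fail.

\begin{lemma}\label{lem:ten}
There is a configuration $P$ of $10$ marked lines with $\rho(P)\le3$ and $\lambda(P)\le3$.
\end{lemma}
\begin{proof}
Take the lines $y=y_i(x)$ in Table~\ref{tab:ten}, which are numbered by increasing slope. The values $y_i(0)$ are distinct, and the values $y_2(1)$ and $y_9(1)$ each occur only once in their column. So the lines form a configuration.

For $i<j$, lines $i$ and $j$ form a right pair if and only if $y_i(x)>y_j(x)$ at the larger of their two marks. They form a left pair if and only if $y_i(x)<y_j(x)$ at the smaller mark. The last two columns of the table list all these pairs.

\begin{table}[htbp]
\centering
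\begin{tabular}{rrrrrll}
\toprule
$i$ & slope & mark & $y_i(0)$ & $y_i(1)$ & right pairs with $j>i$ & left pairs with $j>i$\\
\midrule
1 & $-8$ & 0 & $1$ & $-7$ & 3, 4, 6, 10 & 2, 5, 7, 8\\
2 & $-7$ & 1 & $6$ & $-1$ & 3, 4, 5 & 7, 8, 9\\
3 & $-6$ & 0 & $-7$ & $-13$ & 4 & 5, 6, 7, 8, 9, 10\\
4 & $-5$ & 0 & $-8$ & $-13$ & none & 5, 6, 7, 8, 9, 10\\
5 & $-4$ & 0 & $2$ & $-2$ & 6, 10 & 7, 8\\
6 & $4$ & 0 & $-2$ & $2$ & 9 & 7, 8, 10\\
7 & $5$ & 0 & $8$ & $13$ & 8, 9, 10 & none\\
8 & $6$ & 0 & $7$ & $13$ & 9, 10 & none\\
9 & $7$ & 1 & $-6$ & $1$ & none & 10\\
10 & $8$ & 0 & $-1$ & $7$ & none & none\\
\bottomrule
\end{tabular}
\caption{Ten marked lines. Any four of them contain both a right pair and a left pair.}
\label{tab:ten}
\end{table}

Let $I$ be a subset without right pairs. If $I$ contains $3$ or $4$, then it contains no other element of $\{1,2,3,4\}$. It also has at most one element in each of $\{5,6\}$, $\{7,8,9\}$, and $\{10\}$. It cannot meet all three of these sets: $10\in I$ excludes $5$, $7$, and $8$, and $\{6,9\}$ is a right pair. Thus $|I|\le3$. The list of right pairs is invariant under $i\mapsto11-i$, so the same holds if $I$ contains $7$ or $8$. In the remaining case, $I$ is covered by the three right pairs $\{1,10\}$, $\{2,5\}$, and $\{6,9\}$, so again $|I|\le3$.

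Now let $I$ be a subset without left pairs. If $I$ contains $3$ or $4$, then $I\subseteq\{1,2,3,4\}$, and $\{1,2\}$ is a left pair. If $I$ contains $7$ or $8$, then $I\subseteq\{7,8,9,10\}$, and $\{9,10\}$ is a left pair. In the remaining case, $I$ is covered by the three left pairs $\{1,5\}$, $\{2,9\}$, and $\{6,10\}$. In all cases $|I|\le3$.
\end{proof}

\begin{lemma}\label{lem:product}
For any two configurations $P$ and $Q$, there is a configuration $R$ with $|R|=|P|\,|Q|$, $\rho(R)\le\rho(P)\rho(Q)$, and $\lambda(R)\le\lambda(P)\lambda(Q)$.
\end{lemma}
\begin{proof}
Let $\eps>0$ be small. For each line $u\in P$, with slope $m_u$ and marked point $(x_u,y_u)$, let $Q_u$ be the image of $Q$ and its marked points under the affine map
\[
(x,y)\ \mapsto\ (x_u+\eps x,\ \ y_u+\eps m_ux+\eps^2y).
\]
This map preserves the order of $x$-coordinates, so $Q_u$ is a configuration with the same left and right pairs as $Q$. A line of slope $m$ is mapped to a line of slope $m_u+\eps m$. Hence, as $\eps\to0$, the lines of $Q_u$ converge to $u$, and their marked points converge to $(x_u,y_u)$.

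Let $R=\bigcup_{u\in P}Q_u$. If $\eps$ is sufficiently small, then $R$ is a configuration, and whenever $\{u,v\}$ is a right pair of $P$, every line of $Q_u$ forms a right pair with every line of $Q_v$. So a subset of $R$ without right pairs meets at most $\rho(P)$ of the sets $Q_u$, each in at most $\rho(Q)$ lines. The same argument applies to left pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rays}]
Let $k=\lceil\log_{10}n\rceil$. Lemmas~\ref{lem:ten} and~\ref{lem:product} give a configuration of $10^k$ lines with $\rho,\lambda\le3^k$. Keep any $n$ of the lines. Replace each by a segment on it, centered at the marked point and so short that it meets no other line. These segments are disjoint. The lines of a right pair cross strictly to the right of both segments, and those of a left pair cross strictly to the left of both. These properties survive a small perturbation into general position.

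Suppose that a subset is extended to disjoint rays. The segments whose rays point to the right contain no right pair, and those whose rays point to the left contain no left pair. So the subset has at most $2\cdot3^k\le6n^{\log_{10}3}$ segments.
\end{proof}

\section{Long Alternating Paths}
\label{sec:path}

The \textbf{length} of an alternating path is the number of given segments that it uses.

\begin{theorem}\label{thm:path}
Every set of $n$ disjoint segments in general position has a subset that admits an alternating path of length at least
$\sqrt{n/(128\log_2(2n))}$.
\end{theorem}

Together with the bound $p(n)=O(\sqrt n)$ of~\cite{PachP05}, this determines $p(n)$ up to a factor of $O(\sqrt{\log n})$. After a rotation, we may assume that all endpoints have distinct $x$-coordinates.

A \textbf{stack} is a set of disjoint segments whose relative interiors cross a common vertical line, ordered from top to bottom along that line. In Section~\ref{ssec:pair} we show that a constant fraction of any stack can be joined in pairs at the left endpoints. A path therefore requires monotonicity only at the right endpoints, which costs a single application of the Erd\H{o}s--Szekeres theorem. In Section~\ref{ssec:chain} we use the two outcomes of that theorem differently: one gives a long path inside the stack, and the other gives a path that can be continued in the next stack.

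\subsection{Pairing the Left Endpoints}
\label{ssec:pair}

Consider a sequence $d_1,\ldots,d_m$ of distinct numbers, and two neighboring positions $i,i'$ with $d_i<d_{i'}$. Scan the sequence from $i$ in the direction away from $i'$. We call the pair $\{i,i'\}$ \textbf{safe} if the scan finds no entry larger than $d_i$, or if the first such entry is also larger than $d_{i'}$.

\begin{lemma}\label{lem:sequence}
Every sequence of $m\ge2$ distinct numbers has a subsequence that contains at least $m/8$ disjoint safe pairs, where neighbors and safety refer to the subsequence.
\end{lemma}
\begin{proof}
Let $\mu$ be the number of local minima, including those at the two ends of the sequence. Each local minimum forms a safe pair with its smaller (or only) neighbor. So the entire sequence has at least $\mu$ safe pairs.

By reversing the sequence if necessary, we may assume that at least $(m-1)/2$ neighboring pairs are ascents. Delete all entries that belong to no ascent, and renumber. What remains is a concatenation of increasing runs. There are at most $\mu$ runs, since each begins at a local minimum of the original sequence, and all original ascents lie inside these runs.

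Suppose that such an ascent $\{i,i+1\}$ is not safe in the subsequence. Then the last position $j<i$ with $d_j>d_i$ satisfies $d_j<d_{i+1}$. Since $d_{j+1}\le d_i<d_j$, position $j$ ends a run other than the last one. Moreover, $i+1$ is the first position after $j$ whose entry exceeds $d_j$, so $j$ determines $i$. Hence at most $\mu-1$ of these ascents are unsafe, and the subsequence has at least $(m+1)/2-\mu$ safe pairs.

One of our two sequences therefore has more than $m/4$ safe pairs. Those whose first position is odd are disjoint, and so are those whose first position is even. Take the larger class.
\end{proof}

For a stack $a_1b_1,\ldots,a_mb_m$ with vertical line $L$ and left endpoints $a_i$, let $d_i$ be the distance from $a_i$ to $L$. If $\{i,i'\}$ is a safe pair of this sequence, we call $a_ia_{i'}$ a \textbf{safe edge}.

\begin{lemma}\label{lem:safe}
Let $e=a_ia_{i'}$ be a safe edge of a stack.
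\begin{enumerate}
\item[\rm(i)] The edge $e$ meets the segments of the stack only at its two endpoints.
\item[\rm(ii)] Let $e'$ be a line segment to the left of $L$ that avoids $a_ib_i$ and $a_{i'}b_{i'}$. Suppose that each endpoint of $e'$ is either the left endpoint of another segment of the stack, or lies to the left of the entire stack. Then $e'$ is disjoint from $e$.
\end{enumerate}
In particular, the safe edges of disjoint pairs are disjoint.
\end{lemma}
\begin{proof}
By symmetry, assume that $d_i<d_{i'}$ and $i'=i+1$. The edge $e$ meets $a_ib_i$ only at $a_i$. Apart from its left endpoint, it lies above $a_{i'}b_{i'}$, and so it also avoids all lower segments. Let $j<i$ be the last position with $d_j>d_i$. The segments strictly between positions $j$ and $i$ lie entirely to the right of $e$. If $j$ does not exist, this holds for all segments above $a_ib_i$. If $j$ exists, then $d_j>d_{i'}$ by safety, so both endpoints of $e$ lie vertically below $a_jb_j$. Then $e$ passes below $a_jb_j$ and avoids all higher segments. This proves (i).

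For (ii), consider the quadrilateral bounded by $e$, by $L$, and by the two segments. The other segments of the stack avoid its boundary and reach the right side of $L$, so they lie outside the quadrilateral. Thus both endpoints of $e'$ lie outside. The segment $e'$ can meet the boundary only in the relative interior of $e$. If it did, it would cross the boundary exactly once, which is impossible.
\end{proof}

\subsection{Chaining Stacks}
\label{ssec:chain}

\begin{lemma}\label{lem:stackpath}
Let $a_1b_1,\ldots,a_mb_m$ be a stack, listed from top to bottom, in which the $x$-coordinates of the right endpoints $b_i$ are monotone.
\begin{enumerate}
\item[\rm(i)] Some subset of the stack admits an alternating path of length at least $m/8$.
\item[\rm(ii)] Suppose that these $x$-coordinates increase. Let $q$ be a point to the left of the entire stack and above all its supporting lines. Then the path in {\rm(i)} can be chosen so that it ends at its rightmost vertex, and remains simple when $q$ is joined to its first vertex.
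\end{enumerate}
\end{lemma}
\begin{proof}
The case $m=1$ is trivial. For $m\ge2$, apply Lemma~\ref{lem:sequence} to the distances $d_i$, and then apply Lemma~\ref{lem:safe} to the resulting substack. Keep only the paired segments and renumber them. We obtain a stack $a_1b_1,\ldots,a_{2k}b_{2k}$ with $k\ge m/8$, in which the edges $a_{2i-1}a_{2i}$ are pairwise disjoint and meet the segments only at their endpoints.

In a monotone sequence, every neighboring pair is safe. By the mirror image of Lemma~\ref{lem:safe}, the edges $b_{2i}b_{2i+1}$ are also pairwise disjoint and meet the segments only at their endpoints. The two kinds of edges lie on opposite sides of $L$. Discard the first segment. Then
\[
a_2,\ b_2,\ b_3,\ a_3,\ a_4,\ b_4,\ \ldots,\ a_{2k},\ b_{2k}
\]
is a simple alternating path of length $2k-1\ge m/8$. This proves (i).

Under the assumptions of (ii), $b_{2k}$ is the rightmost vertex. The edge $qa_2$ lies to the left of $L$ and meets $a_2b_2$ only at $a_2$. Suppose that a lower segment $s$ overlaps this edge in $x$-projection. Then $a_2$ lies vertically above $s$. As $q$ also lies above $\ell(s)$, the edge avoids $s$. Finally, $qa_2$ avoids the edges $a_{2i-1}a_{2i}$, $i\geq 2$, by Lemma~\ref{lem:safe}(ii).
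\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Let $D$ be the maximum length of an alternating path on a subset of the given set $S$.

Choose a vertical line through no endpoint such that each open halfplane contains at most half of the segments entirely. For example, take a line with $n$ endpoints on each side. The segments crossing this line form a stack. Recurse on the segments contained in each halfplane. The recursion has at most $\log_2(2n)$ levels, so the nonempty stacks $S_1,\ldots,S_r$ on one of the levels satisfy
\begin{equation}\label{eq:level}
\sum_{i=1}^r|S_i|\ \ge\ \frac{n}{\log_2(2n)}.
\end{equation}
These stacks are separated by vertical lines, and we number them from left to right.

We build a simple path that visits the stacks in this order. After each stack, its last vertex $q$ is its unique rightmost point. Initially, the path consists of an auxiliary point $q$ that lies to the left of all segments and on none of their supporting lines.

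Consider the next stack $S_i$. By general position, $q$ lies on no supporting line of $S_i$. So $q$ is above at least half of these lines, or below at least half of them. The two cases are symmetric under reflection in the $x$-axis, and we assume the first. List the segments of $S_i$ whose lines pass below $q$ from top to bottom, and consider the $x$-coordinates of their right endpoints. By Lemma~\ref{lem:stackpath}(i), every decreasing subsequence has length at most $8D$. By the Erd\H{o}s--Szekeres theorem, there is an increasing subsequence of length at least $|S_i|/(16D)$.

Apply Lemma~\ref{lem:stackpath}(ii) to this subsequence, and attach the resulting path to $q$. All new points lie to the right of $q$, so the extended path is simple. It ends at its rightmost point, and it has gained at least $|S_i|/(128D)$ segments.

After the last stack, remove the auxiliary point and its edge. What remains is an alternating path on a subset of $S$. By~\eqref{eq:level} and the definition of $D$,
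\[
D\ \ge\ \sum_{i=1}^r\frac{|S_i|}{128D}\ \ge\ \frac{n}{128D\log_2(2n)}.
\]
Solving for $D$ proves the theorem.
\end{proof}

\section{Conclusions}
\label{sec:con}

Combined with~\cite{Akitaya22,PachP05,PachR98}, our results give
\[
h(n)=\Theta(\sqrt n),\qquad
\Omega\big(\sqrt{n/\log n}\big)\le p(n)\le O(\sqrt n),\qquad
\Omega(n^{1/3})\le g(n)\le O(n^{\log_{10}3}).
\]
Thus escape routes are enough to obtain circumscribing polygons on $\Omega(\sqrt n)$ segments, whereas the original approach through disjoint rays cannot reach this bound.

\subsection{Open Problems}
\begin{enumerate}
\item Is $f(n)=\Omega(n)$, as asked in~\cite{Akitaya22}? Escape routes alone cannot give more than order $\sqrt n$.
\item What is the growth rate of $g(n)$? Is $g(n)=\Omega(n^{1/3+\eps})$ for some $\eps>0$? By Lemma~\ref{lem:product}, any configuration of $N\geq 2$ marked lines with $\rho,\lambda\le k$ gives $g(n)=O(n^{\log_Nk})$. We have no reason to believe that Lemma~\ref{lem:ten} is the best choice.
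\item Is $p(n)=\Theta(\sqrt n)$? Our proof loses the logarithm only in~\eqref{eq:level}, where it keeps a single level of the recursion.
\end{enumerate}

\end{document}
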